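\documentclass[11pt,reqno]{amsproc}

\title[Global regularity for electroconvection]{A short proof of global regularity for an electroconvection model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Dom}{\mathcal{D}}

\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We give a short proof of global existence, uniqueness and time independent bounds for the two dimensional electroconvection model of Constantin, Elgindi, Ignatova and Vicol. It uses one Galerkin approximation, with a cutoff in the electric force, and no commutator estimate for the nonlocal operator. We also show that the space $\Dom(A^{3/2})$ in the original statement has to be read as $H^3$.
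\end{abstract}
\maketitle

\section{Introduction}

A thin film of charged liquid is set in motion by electric fields, and its motion redistributes the charge which creates them. This feedback, called electroconvection, has been observed and simulated in smectic films suspended between concentric electrodes \cite{exp,num}. In the model of Constantin, Elgindi, Ignatova and Vicol \cite{ceiv}, the film fills a bounded domain $\Omega\subset\Rr^2$ with smooth boundary, and the electrodes form the wall $\pa\Omega\times\Rr$. A surface charge density $q$ generates the potential $e^{-|z|\La}\La^{-1}q$, where $\La$ is the square root of the Dirichlet Laplacian. The field along the film is $-Rq$, with $R=\na\La^{-1}$. It drives a current with divergence $\La q$ and exerts the force $-qRq$, so that
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\pa_t q+u\cdot\na q+\La q=0,\\
&\pa_t u+u\cdot\na u-\D u+\na p=-qRq,\\
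&\na\cdot u=0
\end{aligned}
\right.
\end{equation}
in $\Omega$, with $u=0$ and $q=0$ on $\pa\Omega$.

The main theorem of \cite{ceiv} says that $H^2$ data give unique global solutions, with bounds independent of time. Its proof controls the force by a maximum principle for $q$, which Galerkin approximations do not respect. The two unknowns are therefore approximated in two stages, with a local existence and continuation argument in between. The proof relies on the commutator estimate for $[\La,u\cdot\na]$, the linear existence theorem and the pointwise convexity inequality of \cite{ci}, and on $L^4$ bounds for $R$. Later works allow rougher data, and they also take two limits. Abdo and Ignatova \cite{ai} regularize $R$, and Abdo, Germany and Lin \cite{agl} add a viscosity to the charge equation. In both, the regularized problem is solved by a Galerkin method, $L^p$ bounds are proved for its solution, and the regularization is then removed.

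The approximations do not need a maximum principle, however. We replace the force by $-\tau(q)Rq$, where $\tau$ is bounded and equals the identity on the range of $q_0$. Since $R$ is an isometry in $L^2$, the new force is controlled by $\|q\|_{L^2}$, a norm which Galerkin approximations do respect. The estimates then close one after another, for all time, on a single system of ordinary differential equations. The maximum principle is used once, after the limit, to see that the cutoff was never active. The only outside tools are Sobolev inequalities, Rellich's theorem, and the $L^2$ theory of the Laplace and Stokes operators.

The separate ingredients are known. Removing a cutoff by a maximum principle is a classical device in the spirit of Stampacchia. We estimate $q$ in $H^2$ by applying the local operator $\D$ to its equation, as Constantin and Nguyen \cite{cn} did for the surface quasigeostrophic equation. The bounds for $u$ and $\pa_tu$ follow the standard theory of the two dimensional Navier-Stokes equations \cite{cf,temam}. Our contribution is to arrange these so that the machinery described above is not needed.

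One point in the statement needs correction. In \cite{ceiv}, by which we always mean the arXiv text of December 2015, the velocity is said to belong to $L^2(0,T;\Dom(A^{3/2}))$, where $A$ is the Stokes operator. This space encodes $H^3$ regularity together with the extra boundary condition $Au|_{\pa\Omega}=0$. Proposition~\ref{counter} shows that, in every domain, the extra condition fails for some smooth data. Theorem~\ref{main} gives the $H^3$ bound and all the other assertions of the original theorem, with stronger bounds for $q$.

\section{Preliminaries}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\Omega)$. The constants $C,c>0$ depend only on $\Omega$. We use the embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$, and the inequalities
\begin{equation}\label{sob}
\|g\|_{L^4}^2\le C\|g\|\,\|g\|_{H^1},\qquad \|gh\|_{H^1}\le C\|g\|_{H^2}\|h\|_{H^1}.
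\end{equation}
The first is Ladyzhenskaya's, and the second follows from the two embeddings.

Let $\phi_j$ be an orthonormal basis of Dirichlet eigenfunctions, $-\D\phi_j=\mu_j\phi_j$, with $0<\mu_1\le\mu_2\le\cdots$. They are smooth up to the boundary. The operator $\La^s$ multiplies $\phi_j$ by $\mu_j^{s/2}$, and the norm of its domain is $\|g\|_{s,D}=\|\La^sg\|$. We have $\Dom(\La)=H_0^1$ with $\|\La g\|=\|\na g\|$, and $\Dom(\La^2)=H^2\cap H_0^1$ with $\|g\|_{H^2}\le C\|\D g\|$. Applied to $\La^{-1}g$, these two facts give
\begin{equation}\label{riesz}
\|Rg\|=\|g\|\quad (g\in L^2),\qquad \|Rg\|_{H^1}\le C\|\na g\|\quad (g\in H_0^1).
\end{equation}

We need two more properties of $\La$. Both are known, the first being an integrated form of the C\'ordoba-C\'ordoba inequality \cite{cc,ci}. They follow from one identity for the harmonic extension (see \cite{ct} for this method).

\begin{prop}\label{ext}
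Let $\beta\in C^1(\Rr)$ satisfy $\beta(0)=0$ and $0\le\beta'\le1$. Then, for $g\in H_0^1(\Omega)$,
\begin{equation}\label{sign}
(\La g,\beta(g))\ge0
\end{equation}
and
\begin{equation}\label{lfour}
\|g\|_{L^4}\le C\|g\|_{\frac12,D}.
\end{equation}
\end{prop}

\begin{proof}
All the quantities are continuous on $H_0^1$, so we may assume that $g$ is a finite sum of eigenfunctions. The function $F(x,z)=e^{-z\La}g(x)$ is harmonic in $Q=\Omega\times(0,\infty)$, vanishes on the lateral boundary and decays exponentially. Its outer normal derivative at $z=0$ is $\La g$. By Green's formula,
\[
(\La g,\beta(g))=\int_Q\beta'(F)\,|\na_{x,z}F|^2\,dx\,dz,
\]
which proves \eqref{sign}. The choice $\beta(s)=s$ gives $\|g\|_{\frac12,D}=\|\na_{x,z}F\|_{L^2(Q)}$. The Sobolev inequality in $\Rr^3$, applied to $F(x,|z|)$ extended by zero, now yields
\[
\int_\Omega g^4\,dx=-4\int_QF^3\pa_zF\,dx\,dz\le4\|F\|_{L^6(Q)}^3\|\pa_zF\|_{L^2(Q)}\le C\|g\|_{\frac12,D}^4.\qedhere
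\]
\end{proof}

The following facts about the Stokes operator can be found in \cite{cf} and \cite[Chapter I]{temam}. Let $H$ be the space of divergence-free $L^2$ vector fields with zero normal trace, and let $V=H\cap H_0^1(\Omega)^2$. The orthogonal complement of $H$ consists of the gradients of $H^1$ functions, and the orthogonal projector $\Pp$ onto $H$ is bounded in $H^1$. The operator $A=-\Pp\D$, with $\Dom(A)=V\cap H^2(\Omega)^2$, is positive and selfadjoint and has compact inverse. Moreover $\Dom(A^{1/2})=V$ and $\|A^{1/2}v\|=\|\na v\|$. Elliptic regularity states that, for $v\in\Dom(A)$ and integers $k\ge0$,
\begin{equation}\label{ell}
Av=\Pp g,\quad g\in H^k\qquad\Longrightarrow\qquad\|v\|_{H^{k+2}}\le C_k\|g\|_{H^k}.
\end{equation}
In particular, the orthonormal eigenfunctions $w_j$ of $A$ are smooth up to the boundary. From \eqref{sob} and \eqref{ell} we have, for $v\in\Dom(A)$ and $\varepsilon>0$,
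\begin{equation}\label{nonlin}
\|v\cdot\na v\|\le C\|v\|^{\frac12}\|\na v\|\,\|Av\|^{\frac12}\le\varepsilon\|Av\|+C\varepsilon^{-1}\|v\|\,\|\na v\|^2.
\end{equation}
The cancellation $(v\cdot\na g,g)=0$, valid for $v\in V$ and $g\in H^1$, is used without comment. Gronwall's lemma is used in the following form: if $y,z,a,b\ge0$ and $y'+z\le ay+b$, then
\[
y(t)+\int_0^tz\le\Big(y(0)+\int_0^tb\Big)\exp\int_0^ta.
\]

\section{The base model}

After elimination of the pressure, \eqref{sys} reads
\begin{equation}\label{base}
\pa_tu+Au+\Pp(u\cdot\na u)=-\Pp(qRq),\qquad \pa_tq+\La q+u\cdot\na q=0.
\end{equation}
A \emph{strong solution} on $[0,T]$ is a pair
\[
u\in L^2(0,T;\Dom(A))\cap H^1(0,T;H),\qquad q\in L^2(0,T;\Dom(\La^2))\cap H^1(0,T;L^2)
\]
which satisfies \eqref{base} almost everywhere. Any solution in the class considered in \cite{ceiv} is strong, because the equations place its time derivatives in $L^2(0,T;L^2)$.

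\begin{thm}\label{main}
Let $u_0\in\Dom(A)$ and $q_0\in H_0^1(\Omega)\cap H^2(\Omega)$, and put $N=1+\|Au_0\|+\|\D q_0\|$. For every $T>0$, the system \eqref{base} has exactly one strong solution on $[0,T]$ with initial data $(u_0,q_0)$. It satisfies
\begin{equation}\label{fin}
\operatorname*{ess\,sup}_{0\le t\le T}\big(\|Au\|^2+\|\D q\|^2\big)
+\int_0^T\Big(\|u\|_{H^3}^2+\|\na\pa_tu\|^2+\|q\|_{\frac52,D}^2\Big)dt\le\exp\exp(CN^8),
\end{equation}
where $C$ depends only on $\Omega$. In particular, $u$ is bounded in $L^\infty(0,T;\Dom(A))\cap L^2(0,T;H^3)$ and $q$ is bounded in $L^\infty(0,T;W^{1,4})\cap L^2(0,T;H^2)$, independently of $T$.
\end{thm}

The proof consists of three bounds, \eqref{ustrong}, \eqref{qtwo} and \eqref{ut}, for the approximate system \eqref{gu}--\eqref{gq}, followed by one passage to the limit. The inequality which gives the third bound also gives uniqueness. We denote by $M$ any constant of the form $\exp\exp(CN^8)$.

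\begin{proof}
Let $K=\|q_0\|_{L^\infty}\le CN$, and fix a smooth function $\tau:\Rr\to\Rr$ with
\[
\tau(s)=s\ \text{ for }|s|\le K,\qquad0\le\tau'\le1,\qquad|\tau|\le K+1.
\]
Let $\Pp_n$ and $P_n$ be the $L^2$-orthogonal projectors onto the spans of $w_1,\dots,w_n$ and of $\phi_1,\dots,\phi_n$. In these two spaces we solve the smooth system of ordinary differential equations
\begin{align}
\pa_tu_n+Au_n+\Pp_n(u_n\cdot\na u_n)&=-\Pp_nf_n,\qquad f_n=\tau(q_n)Rq_n,\label{gu}\\
\pa_tq_n+\La q_n+P_n(u_n\cdot\na q_n)&=0,\label{gq}
\end{align}
with initial data $(\Pp_nu_0,P_nq_0)$. We omit the index $n$ until we pass to the limit.

\medskip
We begin with the force and the velocity. Testing \eqref{gq} with $q$ gives
\[
\tfrac12\tfrac{d}{dt}\|q\|^2=-\|q\|_{\frac12,D}^2\le-\sqrt{\mu_1}\,\|q\|^2.
\]
Since $\tau$ is bounded and $R$ is an isometry, it follows that
\begin{equation}\label{force}
\|q(t)\|\le e^{-ct}\|q_0\|,\qquad\|f(t)\|\le(K+1)\|q(t)\|\le CN^2e^{-ct}.
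\end{equation}
Testing \eqref{gu} with $u$ and with $Au$, and using the Poincar\'e inequality and \eqref{nonlin}, we get
\begin{align*}
\tfrac{d}{dt}\|u\|^2+\|\na u\|^2&\le C\|f\|^2,\\
\tfrac{d}{dt}\|\na u\|^2+\|Au\|^2&\le C\|f\|^2+C\|u\|^2\|\na u\|^4.
\end{align*}
The first inequality and \eqref{force} show that the solution exists for all time, and that
\begin{equation}\label{energy}
\sup_{t\ge0}\|u\|^2+\int_0^\infty\|\na u\|^2dt\le CN^4.
\end{equation}
Thus $\int_0^\infty\|u\|^2\|\na u\|^2dt\le CN^8$, and Gronwall's lemma applied to the second inequality gives
\begin{equation}\label{ustrong}
\sup_{t\ge0}\|\na u\|^2+\int_0^\infty\|Au\|^2dt\le e^{CN^8}.
\end{equation}

\medskip
Next we bound the charge in $H^2$. We test \eqref{gq} with $\D^2q$, which lies in the range of $P_n$. The smooth functions $u\cdot\na q$ and $\D q$ both vanish on $\pa\Omega$, so Green's formula has no boundary terms:
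\[
(u\cdot\na q,\D^2q)=(\D(u\cdot\na q),\D q)=\Big(\D u\cdot\na q+2\sum_{j=1}^2\pa_ju\cdot\na\pa_jq,\ \D q\Big).
\]
Here the term $(u\cdot\na\D q,\D q)$ has cancelled. By H\"older's inequality and \eqref{lfour} with $g=\D q$,
\begin{equation}\label{key}
\begin{aligned}
\tfrac12\tfrac{d}{dt}\|\D q\|^2+\|q\|_{\frac52,D}^2
&\le\big(\|\D u\|\,\|\na q\|_{L^{4}}\,\|\D q\|_{L^4}+2\|\na u\|_{L^4}\|\na^2q\|\,\|\D q\|_{L^4}\big)\\
&\le C\|Au\|\,\|\D q\|\,\|q\|_{\frac52,D}.
\end{aligned}
\end{equation}
Hence $\frac{d}{dt}\|\D q\|^2+\|q\|_{\frac52,D}^2\le C\|Au\|^2\|\D q\|^2$. Also, \eqref{gq} gives directly
\[
\|\pa_tq\|\le\|\na q\|+\|u\|_{L^4}\|\na q\|_{L^4}\le C(1+\|\na u\|)\|q\|_{\frac52,D}.
\]
From Gronwall's lemma and \eqref{ustrong} we conclude that
\begin{equation}\label{qtwo}
\sup_{t\ge0}\|\D q\|^2+\int_0^\infty\Big(\|q\|_{\frac52,D}^2+\|\pa_tq\|^2\Big)dt\le M.
\end{equation}

\medskip
To bound $\pa_tu$, we compare two solutions $(u,q)$ and $(\tilde u,\tilde q)$ of \eqref{gu}--\eqref{gq}. Put $v=u-\tilde u$ and $\theta=q-\tilde q$. Because $\tau$ is $1$-Lipschitz and $\tau(0)=0$, the two forces differ pointwise by at most $|\theta||Rq|+|\tilde q||R\theta|$. We write $u\cdot\na u-\tilde u\cdot\na\tilde u=v\cdot\na u+\tilde u\cdot\na v$ and test the equation for $v$ with $v$:
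\[
\tfrac12\tfrac{d}{dt}\|v\|^2+\|\na v\|^2\le\|\na u\|\,\|v\|_{L^4}^2+\big(\|Rq\|_{L^4}+\|\tilde q\|_{L^4}\big)\|\theta\|\,\|v\|_{L^4}.
\]
By \eqref{sob}, \eqref{riesz} and Young's inequality,
\begin{equation}\label{diff}
\tfrac{d}{dt}\|v\|^2+\|\na v\|^2\le C\|\na u\|^2\|v\|^2+C\big(\|\na q\|^2+\|\na\tilde q\|^2\big)\|\theta\|^2.
\end{equation}
The system is autonomous and its solutions are smooth in time. We may therefore take $(\tilde u,\tilde q)(t)=(u,q)(t+h)$, divide by $h^2$ and let $h\to0$, which gives
\[
\tfrac{d}{dt}\|\pa_tu\|^2+\|\na\pa_tu\|^2\le C\|\na u\|^2\|\pa_tu\|^2+C\|\na q\|^2\|\pa_tq\|^2.
\]
At $t=0$, \eqref{gu}, \eqref{nonlin} and \eqref{force} give $\|\pa_tu(0)\|\le CN^2$. At any time, \eqref{gu} and \eqref{nonlin} with $\varepsilon=\frac12$ give
\[
\|Au\|\le2\|\pa_tu\|+2\|f\|+C\|u\|\,\|\na u\|^2.
\]
Gronwall's lemma and the bounds \eqref{force}, \eqref{energy}, \eqref{ustrong}, \eqref{qtwo} now yield
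\begin{equation}\label{ut}
\sup_{t\ge0}\big(\|\pa_tu\|^2+\|Au\|^2\big)+\int_0^\infty\|\na\pa_tu\|^2dt\le M.
\end{equation}

\medskip
We restore the index and let $n\to\infty$. By \eqref{qtwo} and \eqref{ut}, the sequence $(u_n,q_n)$ is bounded in $H^1(\Omega\times(0,T))$. By Rellich's theorem, a subsequence converges to a pair $(u,q)$ weakly in this space and strongly in $L^2(\Omega\times(0,T))$. The limit obeys \eqref{ustrong}, \eqref{qtwo} and \eqref{ut} on $[0,T]$, by weak lower semicontinuity. It takes the data $(u_0,q_0)$, because evaluation at $t=0$ is weakly continuous on $H^1(0,T;L^2)$. In each of the products
\[
u_n\cdot\na u_n,\qquad u_n\cdot\na q_n,\qquad\tau(q_n)Rq_n,
\]
the first factor converges strongly and the second at least weakly in $L^2(\Omega\times(0,T))$. We can thus pass to the limit in \eqref{gu} and \eqref{gq} tested against $\chi(t)w_j$ and $\chi(t)\phi_j$, with $j$ fixed and $\chi\in C_0^\infty(0,T)$. So $(u,q)$ has the regularity of a strong solution, and it solves \eqref{base} with $\tau(q)Rq$ in place of $qRq$.

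\medskip
We now remove the cutoff. The function $\beta(s)=s-\tau(s)$ is admissible in Proposition~\ref{ext}. Its primitive $G(s)=\int_0^s\beta$ is nonnegative and vanishes on $[-K,K]$. The equation for $q$ no longer contains a projector, so we may test it with $\beta(q)$. The transport term is $\int_\Omega u\cdot\na G(q)\,dx=0$, and by \eqref{sign},
\[
\frac{d}{dt}\int_\Omega G(q)\,dx=-(\La q,\beta(q))\le0.
\]
Since $G(q_0)=0$, we have $G(q)=0$ almost everywhere. The zeros of $G$ are minima, so $\beta(q)=G'(q)=0$. This means that $\tau(q)=q$, and $(u,q)$ is a strong solution of \eqref{base}.

For almost every $t$ we have $Au=-\Pp(\pa_tu+u\cdot\na u+qRq)$. Therefore \eqref{ell} with $k=1$, together with \eqref{sob} and \eqref{riesz}, gives
\[
\|u\|_{H^3}\le C\big(\|\na\pa_tu\|+\|Au\|^2+\|\D q\|^2\big).
\]
The first term on the right is bounded by $M$ in $L^2(0,T)$. So are the other two, because $\|Au\|$ and $\|\D q\|$ are bounded by $M$ in both $L^2(0,T)$ and $L^\infty(0,T)$. This completes the proof of \eqref{fin}.

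\medskip
Finally, let $(u,q)$ and $(\tilde u,\tilde q)$ be strong solutions with the same data, and let $v,\theta$ be their differences. The derivation of \eqref{diff} applies unchanged, with $\tau$ replaced by the identity. Testing $\pa_t\theta+\La\theta+\tilde u\cdot\na\theta=-v\cdot\na q$ with $\theta$ gives
\[
\tfrac{d}{dt}\|\theta\|^2\le2\|v\|_{L^4}\|\na q\|_{L^4}\|\theta\|\le\|\na v\|^2+C\|\D q\|^2\|\theta\|^2.
\]
Adding this to \eqref{diff}, we obtain
\[
\tfrac{d}{dt}\big(\|v\|^2+\|\theta\|^2\big)\le C\big(\|\na u\|^2+\|\D q\|^2+\|\D\tilde q\|^2\big)\big(\|v\|^2+\|\theta\|^2\big).
\]
The coefficient is integrable on $[0,T]$, so $v=0$ and $\theta=0$.
\end{proof}

\begin{rem}
With one more classical fact, the right side of \eqref{fin} improves to $e^{CN^8}$. By de Simon's theorem \cite{ds}, the solution of $\pa_tw+Aw=g$, $w(0)=0$, satisfies $\|Aw\|_{L^{10}(0,T;H)}\le C\|g\|_{L^{10}(0,T;H)}$, with $C$ independent of $T$. Apply it to $w=u_n-e^{-tA}\Pp_nu_0$. Then \eqref{nonlin} with $\varepsilon$ small, \eqref{force}, \eqref{energy} and \eqref{ustrong} give $\int_0^\infty\|Au_n\|^{10}dt\le e^{CN^8}$. Since $\|\D q\|\le\|q\|^{1/5}\|q\|_{5/2,D}^{4/5}$, the inequality \eqref{key} implies
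\[
\tfrac{d}{dt}\|\D q_n\|^2+\|q_n\|_{\frac52,D}^2\le C\|Au_n\|^{10}\|q_n\|^2.
\]
So \eqref{qtwo} holds with $M=e^{CN^8}$, and the rest of the proof preserves bounds of this form.
\end{rem}

It remains to discuss the space $\Dom(A^{3/2})=\{v\in\Dom(A):Av\in V\}$. Its norm $\|\na Av\|$ is equivalent to $\|v\|_{H^3}$, by \eqref{ell} and the boundedness of $\Pp$ in $H^1$. Thus \eqref{fin} gives the bound in $L^2(0,T;\Dom(A^{3/2}))$ stated in \cite{ceiv} for every solution which belongs to that space. The argument for membership in \cite{ceiv} applies $A^{1/2}$ to $\Pp(qRq)$ and $\Pp(u\cdot\na u)$, but $\Pp$ does not preserve vanishing at the boundary. Obstructions of this kind are familiar \cite{gs,hr}. We show that membership can indeed fail, by deriving from it an identity of the type found by Dobrokhotov and Shafarevich \cite{dsh} for rapidly decaying flows in the whole space.

\begin{prop}\label{counter}
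Let $q_0=0$, and let $u_0=(u_0^1,u_0^2)\in\Dom(A)$ satisfy $\|u_0^1\|\ne\|u_0^2\|$. Then the strong solution does not belong to $L^2(0,T;\Dom(A^{3/2}))$ for any $T>0$.
\end{prop}

Such data exist in every domain. Take $u_0=(\pa_2\psi,-\pa_1\psi)$ with $\psi=\eta(x)\sin(kx_1)$, where $0\ne\eta\in C_0^\infty(\Omega)$ and $k$ is large.

\begin{proof}
We have $q=0$ by \eqref{force}. Suppose that $Au(t)\in V$ for almost every $t\in(0,T)$. By Theorem~\ref{main}, also $\pa_tu(t)\in V$ and $u(t)\in H^3\cap V$ for almost every $t$. At such times both $u\cdot\na u$ and $\Pp(u\cdot\na u)=-\pa_tu-Au$ belong to $H_0^1$. Their difference $g$ is therefore a curl-free field in $H_0^1$. Consider
\[
\xi=(x_1,-x_2)=\tfrac12\na(x_1^2-x_2^2)=(\pa_2,-\pa_1)(x_1x_2).
\]
Being a gradient, $\xi$ is orthogonal to $\Pp(u\cdot\na u)$. It is also orthogonal to $g$, because an integration by parts gives $(g,\xi)=\int_\Omega x_1x_2(\pa_1g^2-\pa_2g^1)\,dx=0$. Consequently
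\[
0=(u\cdot\na u,\xi)=-(u\cdot\na\xi,u)=\|u^2(t)\|^2-\|u^1(t)\|^2
\]
for almost every $t\in(0,T)$. Since $u\in C([0,T];H)$, this holds at $t=0$ as well, contrary to the assumption on $u_0$.
\end{proof}

\end{document}
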